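\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bbR{{\mathbb R}}

\begin{document}


\title[Restricted Radon transforms]
{Restricted Radon transforms via H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of D.~M.~Oberlin's mixed norm estimate for the planar Radon
transform with a fractal set of directions. It uses only H\"older's inequality
and a linear change of variables. We also give a direct proof of his theorem on
exceptional directions for projections.
\end{abstract}

\maketitle

\section{Introduction}

Let $\omega^\perp$ be the rotation of $\omega\in S^1$ through a right angle. For a
Borel function $f$ on $\bbR^2$ put
$$
R_\omega f(t)=\int_{-1}^1 f(t\omega+y\omega^\perp)\,dy ,\qquad -1\leq t\leq 1 .
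$$
Norms of $R_\omega f$ are taken on $[-1,1]$, and norms of $f$ on $\bbR^2$. Let
$0<\alpha<1$, and let $\lambda$ be a nonnegative Borel measure on $S^1$ with
$\lambda(B(\omega,\delta))\lesssim\delta^\alpha$ for all $\omega$ and all
$\delta>0$. The main purpose of this note is to simplify the proof of the following
result of Oberlin \cite[Theorem 1.1]{O}.

\begin{theorem}\label{radon}
If $p,q,s\in[1,\infty]$ and
\begin{equation}\label{conditions}
\frac2p\leq 1+\frac1s,\qquad \frac1p<\frac1s+\frac\alpha q,\qquad
\frac{1-\alpha}{p}<\frac1s,
\end{equation}
then
\begin{equation}\label{est}
\big\|\,\|R_\omega f\|_s\,\big\|_{L^q(d\lambda(\omega))}\lesssim\|f\|_p .
\end{equation}
\end{theorem}

\noindent In \cite{O} all three inequalities in \eqref{conditions} are assumed to be
strict, and examples show that none of them can be reversed in general.

The only earlier proof we know is the one in \cite{O}. It reduces by interpolation
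to indicator functions, and then to sets on which the transform and the relevant
slices are of controlled size. It next selects separated directions, applies
inclusion--exclusion, and optimizes the number of directions. The proof below
treats an arbitrary function and all directions at once. It needs no interpolation
theorem, pigeonholing or discretization.

As in \cite{O}, and in C\'ordoba's argument \cite{C}, the only geometry used is that
the map $x\mapsto(x\cdot\omega,x\cdot\sigma)$ has Jacobian
$$
K(\omega,\sigma)=|\omega\cdot\sigma^\perp| .
$$
Changing variables therefore costs a factor $K^{-1}$, which need not be integrable
against $\lambda$. Lemma \ref{reverse} supplies a factor $K^{1-\theta}$ beforehand,
and what remains is the kernel $K^{-\theta}$ of Kaufman \cite{K}, integrable for
$\theta<\alpha$. That lemma is a version for $\lambda$ of the reverse
Hardy--Littlewood--Sobolev inequality of Dou and Zhu \cite{DZ} and Beckner
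\cite{Be}. Its proof follows the route through a Carlson type inequality taken in
\cite{CDDFH}, with an average in place of the rearrangement used there. Related
lower bounds for indicator functions are combined with a change of variables in
Gressman's work on Radon-like operators \cite{G}.

Now write $p_\omega(E)=\{x\cdot\omega:x\in E\}$ for $E\subset\bbR^2$, and $\dim$ for
Hausdorff dimension. The second result of \cite{O} is the case $\beta\leq1$ of the
next theorem.

\begin{theorem}\label{proj}
If $E\subset\bbR^2$ is a Borel (or analytic) set with $\dim E=\beta$, then
$$
\dim\{\omega\in S^1:\dim p_\omega(E)<\beta/2\}=0 .
$$
\end{theorem}

\noindent The regularity of $E$ is implicit in \cite{O}, where the proof starts from
a Frostman measure. Without it the statement fails under the continuum hypothesis
\cite{D}. Oberlin deduced Theorem \ref{proj} from Theorem \ref{radon} by means of
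Riesz kernels and Besov capacities. It also follows from the much deeper theorems
of Bourgain \cite{Bo} and of Ren and Wang \cite{RW}; the latter settles the
conjecture made in \cite{O}. In \S3 we prove it from Frostman's lemma alone. The
ingredients there are standard: dyadic pigeonholing, the fact that two transverse
projections locate a point, and the inclusion--exclusion step of \cite[\S2]{O},
which we apply to a Frostman measure instead of Lebesgue measure.

\section{Proof of Theorem \ref{radon}}

For $0<\theta<\alpha$ put
$$
M=\sup_{\sigma\in S^1}\int K(\omega,\sigma)^{-\theta}\,d\lambda(\omega),\qquad
a=1+\theta,\quad b=\frac{1+\theta}{1-\theta},\quad r=\frac{1+\theta}{2\theta}.
$$
The conjugate exponents of $a$ and $b$ are $2r$ and $r$. The set
$\{\omega:K(\omega,\sigma)\leq\delta\}$ lies in two arcs of length at most
$\pi\delta$, so its measure is $\lesssim\delta^\alpha$. Hence $M<\infty$. In
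particular $K(\cdot,\sigma)>0$ $\lambda$-almost everywhere, and
$\lambda(S^1)\leq M$.

\begin{lemma}\label{reverse}
For every Borel function $h\geq0$ on $S^1$,
$$
\Big(\int h\,d\lambda\Big)^{2r}\leq M^{2r-2}\iint
h(\omega)^r\,h(\sigma)^r\,K(\omega,\sigma)^{1-\theta}\,
d\lambda(\omega)\,d\lambda(\sigma).
$$
\end{lemma}

\begin{proof}
We may assume that $h$ is bounded and $\int h\,d\lambda>0$. Let $H=h^r$, fix
$\sigma$, and write $K=K(\cdot,\sigma)$. Almost everywhere,
$$
h^{1+\theta}=H^{\theta}\,\big(HK^{1-\theta}\big)^{\theta}\,
\big(K^{-\theta}\big)^{1-\theta}.
$$
The three outer exponents on the right add up to $1+\theta$, so H\"older's
inequality gives
$$
\Big(\int h\,d\lambda\Big)^{1+\theta}\leq
\Big(\int H\,d\lambda\Big)^{\theta}
\Big(\int HK^{1-\theta}\,d\lambda\Big)^{\theta}M^{1-\theta}.
$$
Raise this to the power $1/\theta$, and then average over $\sigma$ with respect to
the probability measure $H\,d\lambda/\int H\,d\lambda$.
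\end{proof}

\begin{lemma}\label{key}
For every Borel function $f\geq0$ on $\bbR^2$,
$$
\int\|R_\omega f\|_b^a\,d\lambda(\omega)\leq M\,\|f\|_a^a .
$$
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $f$ is bounded, so that the left side
$I$ is finite. Let
$$
g_\omega(t)=\|R_\omega f\|_b^{a-b}\,\big(R_\omega f(t)\big)^{b-1},\qquad
G(x)=\int g_\omega(x\cdot\omega)\,d\lambda(\omega),
$$
where $g_\omega(t)=0$ if $|t|>1$ or $\|R_\omega f\|_b=0$. Since $(b-1)r=b$ and
$(a-1)r=a/2$, we have
$$
N(\omega):=\int g_\omega(t)^r\,dt=\|R_\omega f\|_b^{a/2}.
$$
Apply Lemma \ref{reverse} to $h(\omega)=g_\omega(x\cdot\omega)$ and integrate in
$x$. When $K(\omega,\sigma)>0$, a linear change of variables gives
$$
\int_{\bbR^2} g_\omega(x\cdot\omega)^r\,g_\sigma(x\cdot\sigma)^r\,dx
=\frac{N(\omega)N(\sigma)}{K(\omega,\sigma)} .
$$
Using $2N(\omega)N(\sigma)\leq N(\omega)^2+N(\sigma)^2$ and the symmetry of $K$, we
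obtain
$$
\|G\|_{2r}^{2r}\leq M^{2r-2}\iint
\frac{N(\omega)N(\sigma)}{K(\omega,\sigma)^{\theta}}\,
d\lambda(\omega)\,d\lambda(\sigma)
\leq M^{2r-1}\int N^2\,d\lambda=M^{2r-1}I .
$$
Therefore
$$
I=\iint R_\omega f(t)\,g_\omega(t)\,dt\,d\lambda(\omega)
\leq\int_{\bbR^2} fG\,dx\leq\|f\|_a\,\|G\|_{2r}
\leq\|f\|_a\,M^{1/a}I^{1-1/a},
$$
and the lemma follows.
\end{proof}

To prove the theorem, take $f\geq0$ with $\|f\|_p=1$ and put $\kappa=1/p-1/s$. The
conditions \eqref{conditions} read
$$
\kappa\leq1-1/p,\qquad \kappa<\alpha/q,\qquad \kappa<\alpha/p .
$$
If $\kappa\leq0$, H\"older's inequality gives
$\|R_\omega f\|_s\lesssim\|R_\omega f\|_p\lesssim1$ uniformly in $\omega$, and
\eqref{est} follows. If $\kappa>0$, then $p,q,s$ are finite and we may choose
$\theta=\kappa\max\{p,q\}\in(0,\alpha)$. The numbers
$$
u=\frac{\kappa}{\theta}+\kappa,\qquad v=\frac1p-\frac\kappa\theta,\qquad
w=1-\frac1p-\kappa
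$$
are nonnegative and satisfy
$$
u+v+w=1,\qquad \frac ua+v=\frac1p,\qquad \frac ub+v=\frac1s,\qquad qu\leq a .
$$
With $F=f^{p/a}$ we have $\|F\|_a=1$ and $f=F^u(f^p)^v\,1^w$. H\"older's inequality
on each segment gives $R_\omega f\leq2^w(R_\omega F)^u\,(R_\omega(f^p))^v$, and then
H\"older's inequality in $t$ gives
$$
\|R_\omega f\|_s\leq2\,\|R_\omega F\|_b^u\,\|R_\omega(f^p)\|_1^v
\leq2\,\|R_\omega F\|_b^u .
$$
Since $qu\leq a$, Lemma \ref{key} yields
$$
\int\|R_\omega f\|_s^q\,d\lambda(\omega)
\leq2^q\int\big(1+\|R_\omega F\|_b^a\big)\,d\lambda(\omega)\leq2^{q+1}M .
$$
This is \eqref{est}. \qed

\section{Proof of Theorem \ref{proj}}

The exceptional set is a countable union of sets
$$
X=\{\omega\in S^1:\dim p_\omega(E)<\tau\},\qquad 0<\tau<\beta/2,
$$
so it suffices to show that $\dim X=0$. Fix $\gamma\in(2\tau,\beta)$ and define
$\epsilon>0$ by $\gamma-2\tau=2\epsilon\gamma$. Since $E$ is analytic and
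$\gamma<\dim E$, Frostman's lemma \cite[Lemma 3.1.1 and Appendix B]{BP} provides a
Borel probability measure $\mu$, supported on a compact subset of $E$, with
$\mu(B(x,\delta))\lesssim\delta^\gamma$ for all $x$ and all $\delta>0$.

Let $A_k$ be the set of directions $\omega$ for which there is a union $T_\omega$ of
at most $2^{k\tau}$ strips, each perpendicular to $\omega$ and of width $2^{-k}$,
with $\mu(T_\omega)\geq k^{-2}$. Then
\begin{equation}\label{tail}
X\subset\bigcup_{k\geq m}A_k\qquad\text{for every } m\geq2 .
\end{equation}
Indeed, if $\omega\in X$, we can cover $p_\omega(E)$ by intervals of lengths
$2^{-k_i}$, with integers $k_i\geq m$ and $\sum_i2^{-k_i\tau}\leq1$. At most
$2^{k\tau}$ of them have length $2^{-k}$. The strips over these intervals cover $E$,
and $\sum_{k\geq m}k^{-2}<1$, so $\omega\in A_k$ for some $k\geq m$.

Call $\omega,\sigma\in A_k$ separated if $K(\omega,\sigma)\geq2^{-k\epsilon}$. In
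that case a strip of $T_\omega$ meets a strip of $T_\sigma$ in a parallelogram of
diameter at most $2\cdot2^{-k(1-\epsilon)}$, and so
$$
\mu(T_\omega\cap T_\sigma)\lesssim2^{2k\tau}\,2^{-k(1-\epsilon)\gamma}
=2^{-k\epsilon\gamma}.
$$
If $A_k$ contained $2k^2$ pairwise separated directions $\omega_i$, we would have
$$
1\geq\sum_i\mu(T_{\omega_i})-\sum_{i<j}\mu(T_{\omega_i}\cap T_{\omega_j})
\geq2-Ck^4\,2^{-k\epsilon\gamma},
$$
which is false for large $k$. For such $k$, a maximal separated subset of $A_k$ has
fewer than $2k^2$ elements, and so $A_k$ is covered by $4k^2$ arcs of length
$\pi2^{-k\epsilon}$. For every $\eta>0$,
$$
\sum_{k\geq m}4k^2\big(\pi2^{-k\epsilon}\big)^\eta\longrightarrow0
\qquad\text{as } m\to\infty .
$$
By \eqref{tail}, $X$ has $\eta$-dimensional Hausdorff measure zero. Hence
$\dim X=0$. \qed

\begin{thebibliography}{99}

\bibitem{Be} W. Beckner, \emph{Functionals for multilinear fractional embedding},
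Acta Math. Sin. (Engl. Ser.) \textbf{31} (2015), 1--28.

\bibitem{BP} C. J. Bishop and Y. Peres, \emph{Fractals in Probability and Analysis},
Cambridge University Press, 2017.

\bibitem{Bo} J. Bourgain, \emph{The discretized sum-product and projection
theorems}, J. Anal. Math. \textbf{112} (2010), 193--236.

\bibitem{CDDFH} J. A. Carrillo, M. G. Delgadino, J. Dolbeault, R. L. Frank, and
F. Hoffmann, \emph{Reverse Hardy--Littlewood--Sobolev inequalities},
arXiv:1807.09189.

\bibitem{C} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical
summation multipliers}, Amer. J. Math. \textbf{99} (1977), 1--22.

\bibitem{D} R. O. Davies, \emph{Two counterexamples concerning Hausdorff dimensions
of projections}, Colloq. Math. \textbf{42} (1979), 53--58.

\bibitem{DZ} J. Dou and M. Zhu, \emph{Reversed Hardy--Littlewood--Sobolev
inequality}, arXiv:1309.1974.

\bibitem{G} P. T. Gressman, \emph{Geometric averaging operators and nonconcentration
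inequalities}, arXiv:1906.04599.

\bibitem{K} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika
\textbf{15} (1968), 153--155.

\bibitem{O} D. M. Oberlin, \emph{Restricted Radon transforms and projections of
planar sets}, Canad. Math. Bull. \textbf{55} (2012), 815--820; arXiv:0805.1678.

\bibitem{RW} K. Ren and H. Wang, \emph{Furstenberg sets estimate in the plane},
arXiv:2308.08819.

\end{thebibliography}

\end{document}
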